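\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\title{On the non-existence of extended perfect codes\\ over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a divisibility condition for perfect colorings of Hamming graphs $H(n,q)$ that is valid for every $q$, and apply it to extended $1$-perfect codes, whose parameters were known only for prime powers $q$. For every $q\ge3$ we show that such codes can exist for only finitely many lengths, and we bound the lengths $n>q+2$ explicitly in terms of the primes dividing $q$. For all $q$ outside a set of density zero, a nontrivial code can exist only if $q$ is even and $n=q+2$. For odd $q<105$ there are no nontrivial codes. The same condition shows that there are no nontrivial $2$-perfect codes if $q$ has exactly two prime divisors.
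\end{abstract}

\section{Introduction}

A coloring of the vertices of a graph is perfect if the color of a vertex determines how many neighbours of each color it has. A code is completely regular if coloring the vertices by their distance to the code gives a perfect coloring; see the survey \cite{BRZ}. We study these objects in the Hamming graph $H(n,q)$, where the size $q$ of the alphabet is an arbitrary integer greater than $1$.

The best known completely regular codes are the perfect codes. Their parameters are classified when $q$ is a prime power \cite{MWS}. For other $q$, the existence of $1$-perfect and $2$-perfect codes is an old open problem. Lenstra \cite{Len} proved that Lloyd's theorem holds for all $q$. Golomb and Posner \cite{GP} excluded $1$-perfect codes in $H(7,6)$. Heden and Roos \cite{HR} found a divisibility condition that excludes them in $H(19,6)$, and this condition was extended to all perfect $2$-colorings in \cite{BKMTV}. Non-existence results for $2$-perfect codes were obtained, among others, by Reuvers \cite{Reu} and Cazorla Garc\'ia \cite{CG}. Recently Bennett \cite{Ben} excluded these codes when all prime divisors of $q$ are at most $13$, and when $q=2^ap^b$ with $p$ prime and either $a\le20$ or $a$ sufficiently large.

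Our main subject is the extended $1$-perfect codes. Apart from the trivial codes of length $2$, they are known to exist in $H(2^m,2)$ and in $H(2^m+2,2^m)$ \cite{MWS,BRZ}, and it is natural to conjecture that there are no other parameters. Bespalov \cite{Bes} showed that these codes are completely regular and have even length. He found an integrality condition for perfect colorings of $H(n,q)$ with $q\le4$ and of Doob graphs, and used it to settle the cases $q=3,4$ and the case of Doob graphs. Vorob'ev \cite{Vor} then confirmed the conjecture for all prime powers $q$. He also proved that for every $q$ the number $x=(n+q-2)/q$ divides $(q-2)((q-1)^x-(-1)^x)$, and noted that his argument for prime powers does not carry over directly to other alphabets. As far as we know, no bound on the length was available for any $q$ that is not a prime power.

In this paper we generalize and strengthen the condition of \cite{Bes}: the spectral projectors of the quotient matrix become integer matrices after multiplication by a certain power of $q$. For an extended $1$-perfect code this means that both $x$ and $n-x$ divide $q^{x-1}$. The classification for prime powers follows in a few lines. For general $q\ge3$ we deduce that only finitely many lengths are possible, and that for almost all $q$ the only candidates are $n=2$ and, if $q$ is even, $n=q+2$. This proves the conjecture for almost all odd $q$. We also prove it for every odd $q<105$ and for some infinite families of odd $q$ with two prime divisors (see Theorem~\ref{t:main}). We do not prove the conjecture in full; the cases that remain open are described in Remark~\ref{r:open}. As a second application, we give an elementary proof that there are no nontrivial $2$-perfect codes if $q$ has exactly two prime divisors. This includes all the numbers $q=2^ap^b$ considered in \cite{Ben}.

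Section~\ref{s:prelim} contains definitions and the known results that we use. The condition for perfect colorings (Theorem~\ref{t:nec}) is proved in Section~\ref{s:nec}, and in Section~\ref{s:div} it is specialized to extended $1$-perfect codes (Theorem~\ref{t:div}). In Section~\ref{s:nonexist} we study the resulting Diophantine problem and collect the conclusions in Theorem~\ref{t:main}. Section~\ref{s:two} deals with $2$-perfect codes (Theorem~\ref{t:two}).

\section{Preliminaries}\label{s:prelim}

The vertices of the \emph{Hamming graph} $H(n,q)$ are the words of length $n$ over an alphabet of size $q\ge2$; two words are adjacent if they differ in exactly one position. We write $M$ for its adjacency matrix and put $\theta_j=n(q-1)-qj$, $j=0,\dots,n$.

For a position $i$, let $J_i$ be the $(0,1)$-matrix whose $(u,v)$-entry is $1$ exactly when $u$ and $v$ agree outside $i$. For a set $U$ of positions, put $J_U=\prod_{i\in U}J_i$. The matrices $J_i$ commute, $J_i^2=qJ_i$, and $M=\sum_iJ_i-nI$. Therefore the matrices
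\[
R_W=\prod_{i\in W}\frac{J_i}{q}\ \prod_{i\notin W}\Bigl(I-\frac{J_i}{q}\Bigr),\qquad W\subseteq\{1,\dots,n\},
\]
are pairwise orthogonal idempotents with sum $I$, and $MR_W=\theta_{n-|W|}R_W$. So $E_j=\sum_{|W|=n-j}R_W$ is the orthogonal projector onto the eigenspace of $\theta_j$. Expanding the products and using $J_i(I-J_i/q)=0$, we get the following standard facts.

\begin{lemma}\label{l:E}
Each $E_j$ is a linear combination of the matrices $q^{-|U|}J_U$ with integer coefficients. Moreover, $J_UE_0=q^{|U|}E_0$ for all $U$, and $J_UE_j=0$ if $|U|>n-j$.
\end{lemma}

A map $f$ from the vertex set onto $\{0,\dots,k-1\}$ is a \emph{perfect $k$-coloring} with \emph{quotient matrix} $S=(s_{a,b})$ if each vertex of color $a$ has $s_{a,b}$ neighbours of color $b$. We assume that $k\ge2$. Let $F$ be the matrix whose columns are the characteristic vectors of the colors. Then $MF=FS$. Since the columns of $F$ are linearly independent, $S$ is diagonalizable and its eigenvalues are among the $\theta_j$. One of them is $\theta_0$, and it is not the only one because the graph is connected. We denote the distinct eigenvalues of $S$ by $\theta_{w_0},\dots,\theta_{w_l}$, where $0=w_0<w_1<\dots<w_l\le n$. The \emph{spectral projectors} of $S$ are the matrices
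\begin{equation}\label{e:P}
P_j=\prod_{i\ne j}\frac{S-\theta_{w_i}I}{\theta_{w_j}-\theta_{w_i}},\qquad j=0,\dots,l.
\end{equation}
We have $F=\sum_jFP_j$ and $MFP_j=\theta_{w_j}FP_j$. Hence
\begin{equation}\label{e:EF}
E_{w_j}F=FP_j\qquad\text{and}\qquad F=\sum_{j=0}^lE_{w_j}F.
\end{equation}

A \emph{code} $C$ is a nonempty set of vertices. It is \emph{completely regular} if $f(v)=d(v,C)$ is a perfect coloring. The largest color $\rho$ is the \emph{covering radius}. The quotient matrix is then tridiagonal, and the numbers $c_i=s_{i,i-1}$, $i=1,\dots,\rho$, are positive. A code is \emph{$e$-perfect} if the balls of radius $e$ centered at its words partition the vertex set. A code is \emph{extended $1$-perfect} if its distinct words are at distance at least $4$ and deleting one position turns it into a $1$-perfect code in $H(n-1,q)$. A code with one word is \emph{trivial}; for extended $1$-perfect codes this is the case $n=2$.

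\begin{lemma}[{\cite[Theorem~2 and Lemma~3]{Bes}}]\label{l:cr}
An extended $1$-perfect code in $H(n,q)$ is completely regular with quotient matrix
\[
\begin{pmatrix}0&n(q-1)&0\\ 1&q-2&(n-1)(q-1)\\ 0&n&n(q-2)\end{pmatrix},
\]
whose eigenvalues are $n(q-1)$, $q-2$ and $-n$.
\end{lemma}

For a positive integer $a$, we denote by $\omega(a)$ the number of its distinct prime divisors and by $\rad(a)$ their product. Logarithms are natural unless a base is shown. We need one result from transcendence theory, a special case of Matveev's theorem.

\begin{lemma}[{\cite{Mat}; see \cite[Theorem~9.4]{BMS}}]\label{l:mat}
Let $a_1,\dots,a_t\ge2$ and $b_1,\dots,b_t$ be integers, and let $B\ge\max_i|b_i|$. If $\Lambda=a_1^{b_1}\cdots a_t^{b_t}-1\ne0$, then
\[
-\log|\Lambda|<1.4\cdot30^{t+3}\,t^{4.5}\,(1+\log B)\log a_1\cdots\log a_t .
\]
\end{lemma}

\section{A necessary condition for perfect colorings over any alphabet}\label{s:nec}

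\begin{theorem}\label{t:nec}
Let $q\ge2$, and let $S$ be the quotient matrix of a perfect coloring of $H(n,q)$, with distinct eigenvalues $\theta_{w_0}>\theta_{w_1}>\dots>\theta_{w_l}$ and spectral projectors $P_0,\dots,P_l$. Then $q^{\,n-w_1+1}P_j$ is an integer matrix for every $j$.
\end{theorem}

\begin{proof}
Put $d=n-w_1+1$, so that $1\le d\le n$. If $|U|\ge d$, then $J_UE_{w_j}=0$ for all $j\ge1$ by Lemma~\ref{l:E}. So \eqref{e:EF} gives
\[
q^{-|U|}J_UF=E_0F\qquad\text{whenever }|U|\ge d.
\]
Taking $|U|=d$, we see that $q^dE_0F$ is an integer matrix. It follows that $q^{d-|U|}J_UF$ is an integer matrix for every $U$: this is clear if $|U|\le d$, and otherwise the matrix equals $q^dE_0F$. By Lemma~\ref{l:E}, the matrix $q^dE_{w_j}F=q^dFP_j$ has integer entries. Since all colors are used, every row of $P_j$ is a row of $FP_j$.
\end{proof}

\begin{remark}
Let $f_i$ be the characteristic vector of color $i$. The condition of \cite[Theorem~1]{Bes} says, for $q\le4$, that the non-negative numbers
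\[
q^n\,(E_{w_j}f_i,f_i)=q^n\,|f^{-1}(i)|\,(P_j)_{i,i}
\]
are integers. So it involves only the diagonal entries of $P_j$, multiplied by the sizes of the colors. The case $j=0$ of Theorem~\ref{t:nec} is the orthogonal array condition of \cite{HR,BKMTV}. With the larger exponent $n$, the theorem can also be derived from the integrality of the weight distributions computed in \cite{Kro}, one entry of which is the tool of \cite{Vor}. In that form it holds for Doob graphs too, with $q=4$ and $n$ equal to the diameter, because the entries of $E_j$ depend only on the distance and the intersection array.
\end{remark}

For a completely regular code, we use a corner entry of $P_j$.

\begin{corollary}\label{c:cr}
Let $C$ be a completely regular code in $H(n,q)$ with covering radius $\rho\ge1$. Then $l=\rho$, and for each $j=0,\dots,\rho$
\[
q^{\rho}\prod_{i\ne j}(w_i-w_j)\quad\text{divides}\quad c_1\cdots c_\rho\;q^{\,n-w_1+1}.
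\]
\end{corollary}

\begin{proof}
As $S$ is tridiagonal, for $r\le\rho$ we have $(S^t)_{r,0}=0$ if $t<r$, and $(S^r)_{r,0}=c_1\cdots c_r\ne0$. So $I,S,\dots,S^\rho$ are linearly independent, and the diagonalizable matrix $S$ has $\rho+1$ distinct eigenvalues. Only the leading term of the polynomial \eqref{e:P} contributes to the $(\rho,0)$-entry. Hence
\[
(P_j)_{\rho,0}=\frac{c_1\cdots c_\rho}{q^\rho\prod_{i\ne j}(w_i-w_j)},
\]
and Theorem~\ref{t:nec} applies.
\end{proof}

For linear codes, the $w_j$ are the weights of the dual code. Arithmetic restrictions on the differences of such weights go back to Delsarte's work on two-weight codes \cite{Del}.

\section{Divisibility conditions for extended perfect codes}\label{s:div}

\begin{theorem}\label{t:div}
Let $q\ge2$ and $n>2$, and suppose that $H(n,q)$ contains an extended $1$-perfect code. Then $x=(n+q-2)/q$ and $w=n-x$ are integers, $2\le x\le w$,
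\begin{equation}\label{e:main}
(q-1)(x-1)=w-1,
\end{equation}
and both $x$ and $w$ divide $q^{x-1}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:cr}, the code is completely regular with $\rho=2$, $c_1=1$, $c_2=n$. The equations $\theta_{w_1}=q-2$ and $\theta_{w_2}=-n$ give $w_1=w$ and $w_2=n$. So $w$ and $x$ are integers. From $n=q(x-1)+2>2$ we get $x\ge2$ and \eqref{e:main}, and hence $w\ge x$. Now $n-w_1+1=x+1$. By Corollary~\ref{c:cr} with $j=0$ and $j=2$, the numbers $q^2wn$ and $q^2nx$ divide $nq^{x+1}$.
\end{proof}

We call a pair $(n,q)$ with $n>2$ \emph{admissible} if it satisfies the conclusion of Theorem~\ref{t:div}, and we keep the notation $x,w$ for such a pair. If $x=2$, then $n=q+2$ and $q$ is even. An admissible pair with $q\ge3$ and $x\ge3$ is called \emph{exceptional}.

\begin{lemma}\label{l:cong}
Let $(n,q)$ be admissible and let $p$ be a prime. If $p\mid x$, then $w\equiv2\pmod p$. If $p\mid w$, then $x\equiv2\pmod p$. In particular, $x$ and $w$ have no common odd prime divisor.
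\end{lemma}

\begin{proof}
In both cases $p$ divides $q$, and $q(x-1)=x+w-2$ by \eqref{e:main}.
\end{proof}

We can now recover the results of \cite{Bes} for $q=3,4$ and of \cite{Vor} for prime powers.

\begin{corollary}\label{c:pp}
If $(n,q)$ is admissible and $q$ is a prime power, then either $q=2$ and $n$ is a power of $2$, or $q$ is a power of $2$ and $n=q+2$.
\end{corollary}

\begin{proof}
The numbers $x,w\ge2$ are powers of the same prime, which is $2$ by Lemma~\ref{l:cong}. If $x=2$, then $n=q+2$. Otherwise $4$ divides $x$ and $w$, so $q(x-1)=x+w-2\equiv2\pmod4$. Then $q=2$ and $n=2x$.
\end{proof}

\section{The non-existence of extended perfect codes}\label{s:nonexist}

We first bound the exceptional pairs in terms of the prime divisors of $q$. Linear forms in logarithms were used for a similar purpose in \cite{Ben}, in the case of $2$-perfect codes. Put
\[
T(q)=30^{\omega(q)+5}\,(\omega(q)+1)^5\prod_{p\mid q}\log p ,
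\]
where the product is taken over primes.

\begin{proposition}\label{p:bound}
If $(n,q)$ is exceptional, then $q<n<\exp(T(q)^3)$.
\end{proposition}

\begin{proof}
Write $T=T(q)$, and note that $T>10^{10}$. Let $u=\min(q,x)\ge3$ and $u'=\max(q,x)$. Then $w=(u-1)(u'-1)+1\ge u'$. Put $y=\log w>1$ and $\ell=1+\log(3y)$. Consider the positive numbers
\[
\Lambda_1=\frac{uu'}{w}-1=\frac{u+u'-2}{w}<\frac2{u-1},\qquad
\Lambda_2=(u-1)\frac{u'}{w}-1=\frac{u-2}{w}.
\]
Both $uu'/w$ and $u'/w$ are products of powers of the primes dividing $q$, with exponents of absolute value at most $2\log_2w<3y$. We apply Lemma~\ref{l:mat} with $B=3y$, taking for the $a_i$ these primes and, in the case of $\Lambda_2$, also the number $u-1$. This gives
\[
\log\frac{u-1}{2}<\frac T2\,\ell,\qquad y-\log(u-2)<\frac T2\,\ell\,\log(u-1).
\]
The first inequality implies $\log(u-1)<T\ell$. Then the second implies
\[
y<(1+T\ell/2)\log(u-1)<T^2(1+\log(3y))^2 .
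\]
The function $y/(1+\log(3y))^2$ increases for $y\ge1$, and it exceeds $T^2$ at $y=T^3/2$ because $T>10^{10}$. Hence $y<T^3/2$. Finally, $q<n\le2w<\exp(T^3)$.
\end{proof}

Next we show that few alphabets occur in exceptional pairs.

\begin{proposition}\label{p:count}
Let $X\ge16$ and let $K$ be a positive integer. There are at most $\sqrt X\,(\log X)^{300K^2}$ exceptional pairs $(n,q)$ with $q\le X$ and $\omega(q)\le K$.
\end{proposition}

\begin{proof}
Since $(\log X)^4>32$ and $(K+1)^5\le32^K$, for such a pair we have $T(q)\le(\log X)^{29K}$. Put $L=(\log X)^{87K}$. The proof of Proposition~\ref{p:bound} shows that $\log w<L/2$, so $x\le w<2^L$.

By Lemma~\ref{l:cong}, $\rad(x)\rad(w)\le2q\le2X$. So we can write $\{x,w\}=\{y,z\}$ with $\rad(y)\le\sqrt{2X}$. The number $y$ is determined by its radical and by at most $K$ exponents, each at most $L$. Hence there are at most $\sqrt{2X}\,L^K$ possibilities for $y$.

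Fix $y$. We have $1\le y-2<2^L$, so $y-2$ has at most $L$ prime divisors. By Lemma~\ref{l:cong}, every prime divisor of $z$ is one of them. Thus $z$ is a product of at most $K$ prime powers taken from a set of size at most $L^2$. This leaves at most $(L^2+1)^K$ possibilities for $z$.

The set $\{x,w\}$ determines $n=x+w$, and it determines $q$ by \eqref{e:main}. So the number of pairs is at most $\sqrt{2X}\,(2L^3)^K\le\sqrt X\,(\log X)^{300K^2}$.
\end{proof}

\begin{corollary}\label{c:density}
The number of $q\le X$ that occur in an exceptional pair is
\[
O\Bigl(X\exp\bigl(-\tfrac1{100}\sqrt{\log X\,\log\log X}\,\bigr)\Bigr).
\]
\end{corollary}

\begin{proof}
Let $X$ be large and $K=\lfloor\frac1{40}\sqrt{\log X/\log\log X}\rfloor$. By Proposition~\ref{p:count}, at most $X^{0.7}$ of these $q$ have $\omega(q)\le K$. An integer with $\omega(q)>K$ is divisible by a product of $K$ distinct primes. With $\sigma=\sum_{p\le X}1/p=O(\log\log X)$, the number of such integers up to $X$ is therefore at most
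\[
X\frac{\sigma^K}{K!}\le X\Bigl(\frac{e\sigma}{K}\Bigr)^K
=X\exp\Bigl(-\bigl(\tfrac1{80}+o(1)\bigr)\sqrt{\log X\,\log\log X}\Bigr).\qedhere
\]
\end{proof}

For odd $q$, quadratic reciprocity gives further restrictions. In this case $x$ and $w$ are odd and coprime.

\begin{lemma}\label{l:mod8}
If $(n,q)$ is admissible and $q$ is odd, then $w\equiv1\pmod8$ and $x\equiv\pm1\pmod8$.
\end{lemma}

\begin{proof}
By \eqref{e:main}, $w\equiv1\pmod4$. Suppose that $w\equiv5\pmod8$. Then $h=(q-1)/2$ is odd and divides $w-1$, so the Jacobi symbols satisfy $\jac hw=\jac wh=1$. Every prime divisor of $w$ divides $q=2h+1$, so $\jac{2h}w=\jac{-1}w=1$. Hence $\jac2w=1$, which contradicts $w\equiv5\pmod 8$. Thus $w\equiv1\pmod8$. By Lemma~\ref{l:cong} and reciprocity,
\[
\jac2x=\jac wx=\jac xw=\jac2w=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:odd}
Let $q=p^ar^b$, where $p$ and $r$ are distinct odd primes and $a,b\ge1$. There is no admissible pair $(n,q)$ in each of the following cases:
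\begin{enumerate}
\item $2$ is not congruent to a power of $p$ modulo $r$, or is not congruent to a power of $r$ modulo $p$;
\item each of $p,r$ is congruent to $3$ or $5$ modulo $8$;
\item $q<105$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $(n,q)$ is admissible. The numbers $x,w>1$ are coprime, so after possibly exchanging $p$ and $r$ we have $x=p^\alpha$ and $w=r^\beta$. By Lemma~\ref{l:cong},
\begin{equation}\label{e:two}
p^\alpha\equiv2\pmod r,\qquad r^\beta\equiv2\pmod p.
\end{equation}
This settles case 1. In case 2, Lemma~\ref{l:mod8} shows that $\alpha$ is even. Then $2$ is a square modulo $r$ by \eqref{e:two}, which is false for $r\equiv\pm3\pmod8$.

In case 3, the values not covered by case 2 are $21$, $35$, $51$, $63$, $69$, $77$, $85$, $91$, $93$. Case 1 covers $21$, $63$, $93$, since $7\equiv31\equiv1\pmod3$, and it covers $91$, since $13\equiv-1\pmod7$. Each of the remaining values $35,51,69,77,85$ is a product of a prime from $\{3,5,11\}$, modulo which $2$ is not a square, and a prime from $\{7,17,23\}$.

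Let $p\in\{3,5,11\}$. Then $\beta$ is odd by \eqref{e:two}, and $w\equiv1\pmod8$ forces $r=17$. Since $q-1$ divides $w-1$, we have $17^\beta\equiv1\pmod5$ if $q=51$, and $17^\beta\equiv1\pmod3$ if $q=85$. Both are impossible for odd $\beta$.

Let $r\in\{3,5,11\}$. Then $\alpha$ is odd by \eqref{e:two}. We use \eqref{e:main} in each of the following cases.
\begin{itemize}
\item If $q=51$ or $q=85$, then $p=17$, so $16$ divides $x-1$ and hence $w-1$. This gives $4\mid\beta$. But $2$ is not a fourth power modulo $17$.
\item If $q=35$, then $x\equiv q\equiv3\pmod4$. So $w\equiv5\pmod8$, contrary to Lemma~\ref{l:mod8}.
\item If $q=69$, then $x\equiv3\pmod4$, so $w-1=68(x-1)$ is divisible by $17$ but not by $16$. The order of $3$ modulo $17$ is $16$. Hence $16\mid\beta$ and $w=3^\beta\equiv1\pmod{16}$, a contradiction.
\item If $q=77$, then $19\mid w-1$. The order of $11$ modulo $19$ is $3$. Hence $3\mid\beta$ and $w=11^\beta\equiv1\pmod7$, contrary to \eqref{e:two}.\qedhere
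\end{itemize}
\end{proof}

An odd number less than $105$ has at most two prime divisors. So Theorem~\ref{t:div}, Corollaries~\ref{c:pp} and~\ref{c:density}, and Propositions~\ref{p:bound} and~\ref{p:odd} together give our main result.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item Let $q\ge3$. If $H(n,q)$ contains an extended $1$-perfect code, then $n=2$, or $q$ is even and $n=q+2$, or $q+2<n<\exp(T(q)^3)$. In particular, each $q\ge3$ allows only finitely many lengths. Moreover, for a fixed finite set of primes, the last alternative holds for only finitely many pairs $(n,q)$ with $q$ composed of these primes.
\item There is a set $Q$ of integers, with
\[
|Q\cap[1,X]|=O\Bigl(X\exp\bigl(-\tfrac1{100}\sqrt{\log X\,\log\log X}\,\bigr)\Bigr),
\]
such that the following holds for every $q\ge3$ outside $Q$. If $q$ is odd, an extended $1$-perfect code in $H(n,q)$ exists if and only if $n=2$. If $q$ is even, it can exist only for $n=2$ and $n=q+2$.
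\item Let $q$ be odd. Suppose that $q<105$, or that $q$ has exactly two prime divisors and they satisfy condition 1 or 2 of Proposition~\ref{p:odd}. Then an extended $1$-perfect code in $H(n,q)$ exists if and only if $n=2$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:open}
Two kinds of parameters separate Theorem~\ref{t:main} from a complete classification. The first is $n=q+2$ with $q$ even and not a power of $2$, that is, the case of MDS codes with distance $4$. The second is the exceptional pairs. There are infinitely many of them for both parities of $q$, so Theorem~\ref{t:div} alone cannot remove the set $Q$. For even $q$, take
\[
x=2^k,\quad q=x-2,\quad w=q^2\qquad(k\ge3).
\]
For odd $q$, take
\[
x=7^k,\quad y=x-2,\quad q=y(y^2-y+1),\quad w=y^4\qquad(k\ge1).
\]
In the second family $7\mid y^2-y+1$, and $k=1$ gives $(n,q)=(632,105)$. Thus $105$ is the least odd alphabet size that occurs in an admissible pair.
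\end{remark}

\begin{remark}
For $q=6$, the only length left open is $n=44$. Indeed, $n=8$ is excluded by \cite{GP}. Let $x\ge3$. The numbers $x$ and $w=5x-4$ are congruent modulo $4$ and are not both divisible by $3$. So $x=4x'$ and $w=4w'$, where $w'=5x'-1$. If $x'=1$, then $w=16$ does not divide $6^3$. Otherwise one of $x',w'$ is a power of $2$ and the other is a power of $3$. As $w'\equiv4\pmod5$, the number $w'$ is a power of $4$ or of $9$. In the first case $3\nmid w'+1$, a contradiction. In the second case $5x'\equiv2\pmod8$, so $x'=2$ and $n=44$.
\end{remark}

\section{The non-existence of some $2$-perfect codes}\label{s:two}

A nontrivial $2$-perfect code in $H(n,q)$ has $n\ge5$. Directly from the definition, it is completely regular with quotient matrix
\[
\begin{pmatrix}0&n(q-1)&0\\ 1&q-2&(n-1)(q-1)\\ 0&2&n(q-1)-2\end{pmatrix}.
\]
The eigenvalues $\theta_{w_1},\theta_{w_2}$ have sum $q-4$ and product $2-n(q-1)$. With $m=w_2-w_1$, this gives the known relations (see \cite{Reu,Ben})
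\begin{gather}
q^2(m^2-1)=4(n-2)(q-1),\label{e:m}\\
4w_1=q(m^2-1)+6-2m,\qquad 4w_2=q(m^2-1)+6+2m.\label{e:w}
\end{gather}
By Corollary~\ref{c:cr},
\begin{equation}\label{e:smooth}
w_1w_2,\quad w_1m,\quad w_2m\quad\text{all divide}\quad2q^n.
\end{equation}
The condition on $w_1w_2$ is the classical sphere-packing condition. What we add to the approach of \cite{Ben} is the restriction on the prime divisors of $m$.

\begin{theorem}\label{t:two}
If $q$ has exactly two distinct prime divisors, then $H(n,q)$ contains no nontrivial $2$-perfect code.
\end{theorem}

\begin{proof}
Suppose that there is such a code. By \eqref{e:m}, $m>1$ and $q-1$ divides $m^2-1$. For $m=2$ or $m=3$ this would make $q$ a prime power, so $m\ge4$. Since $q\ge6$, from \eqref{e:w} we get
\begin{equation}\label{e:size}
w_1>m^2,\qquad \frac{w_1}{m}>\frac{15q}{16}-\frac12 .
\end{equation}
Let $d=\gcd(w_1,w_2)$. The numbers $m/d$, $w_1/d$, $w_2/d$ are pairwise coprime integers, and the last two are greater than $4$.

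1) Let $q$ be even, and let $p$ be its odd prime divisor. By \eqref{e:smooth}, the three numbers have no prime divisors other than $2$ and $p$. So $m=d$, and $w_1/m$, $w_2/m$ are consecutive integers equal to $2^i$ and $p^j$ in some order. By \eqref{e:size}, both exceed $q/2\ge p$, so $j\ge2$. If $j$ is odd, then $p^j\pm1$ has the odd divisor $(p^j\pm1)/(p\pm1)>1$. Hence $j$ is even. Then $p^j+1\equiv2\pmod4$, so $2^i=(p^{j/2}-1)(p^{j/2}+1)$ and $p^j=9$. Thus $w_1=8m$, and \eqref{e:size} gives $q=6$. Now \eqref{e:w} reads $32m=6m^2-2m$, which has no positive integer solution.

2) Let $q$ be odd. By \eqref{e:smooth}, at most one of $m,w_1,w_2$ is even, and none is divisible by $4$. So $d$ is odd, and the odd parts of $w_1/d$ and $w_2/d$ are nontrivial powers of the two different prime divisors of $q$. Hence $m=d$ or $m=2d$, and in particular $d>1$. A prime divisor of $d$ divides $q$, $m$ and $w_1$, so it divides $6$ by \eqref{e:w}. Therefore $d$ is a power of $3$, and $q=3^ar^b$ for a prime $r>3$. If $d=3$, then $m=6$ and $q-1$ divides $35$, which is impossible for odd $q$. So $9\mid d$.

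Write $\{w_1,w_2\}=\{y,z\}$, where the odd part of $y/d$ is a power of $3$ and the odd part of $z/d$ is $r^\beta$. For a suitable $\varepsilon=\pm1$,
\[
4y=q(m^2-1)+6-2\varepsilon m,\qquad 4z=q(m^2-1)+6+2\varepsilon m.
\]
The number $y$ is a power of $3$ or twice a power of $3$, and $y>d^2$ by \eqref{e:size}. So $d^2\mid y$, and the first equation gives
\begin{equation}\label{e:last}
q-6+2\varepsilon m\equiv0\pmod{d^2}.
\end{equation}
In particular $q\equiv6\pmod9$, so $q=3r^b$. By \eqref{e:size}, $r^\beta\ge w_1/(2m)>q/3=r^b$. Hence $r^b\mid z$, and the second equation shows that $r^b$ divides $m+3\varepsilon$. Since $3$ also divides this positive number, $q\le m+3$. Then the left-hand side of \eqref{e:last} is odd, and its absolute value is less than $3m\le6d<d^2$. This contradicts \eqref{e:last}.
\end{proof}

\end{document}
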